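\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\Sym{\mathrm{Sym}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}\,}
\def\im{\mathrm{Im}\,}
\def\Cas{\mathrm{Cas}}
\def\Gr{\mathrm{Gr}}
\def\G{\mathrm{G}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Sa{\mathrm{S}_{1/2}}
\def\Sb{\mathrm{S}_{3/2}}
\def\cR{\mathcal{R}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title[A short proof of the classification of Rarita-Schwinger fields]
{Rarita-Schwinger fields on quaternion K\"ahler manifolds and symmetric spaces: a short proof}
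\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Homma and Semmelmann, of the positive quaternion K\"ahler spin manifolds and the irreducible symmetric spaces of compact type which carry Rarita-Schwinger fields. In the quaternion K\"ahler case one integration by parts replaces the eigenvalue estimates for the standard Laplace operator. For symmetric spaces all dimensions different from $8$ are excluded at once by a gap in the Casimir spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The equation of Rarita and Schwinger \cite{RS} describes particles of spin $\tfrac32$. On a Riemannian spin manifold its solutions are the spinor-valued $1$-forms annihilated both by Clifford contraction and by the twisted Dirac operator $D_{TM}$. Unlike harmonic spinors, such fields can exist on compact manifolds of positive scalar curvature. They occur in the work of M.Y.~Wang on Einstein deformations \cite{wang} and in that of Hitchin on stable forms \cite{hitchin}. Compact manifolds with many of them were constructed by B\"ar and Mazzeo \cite{BM}.

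The main classification result of Homma and Semmelmann has two parts \cite[Theorems 4.3 and 4.5]{HS}. On positive quaternion K\"ahler spin manifolds, and on irreducible symmetric spaces of compact type, Rarita-Schwinger fields exist only in dimension $8$. The simply connected examples are $\Gr_2(\C^4)$, $\H P^2$, $\G_2/\SO(4)$ and $\SU(3)$.

Their proof expresses the square of the Rarita-Schwinger operator through the standard Laplace operator. In the quaternion K\"ahler case the spin $\tfrac32$ bundle is then split into irreducible summands, and on each of them a lower bound for the Laplacian is quoted. These bounds contain the real difficulty. They come from the general system of quaternion K\"ahler Weitzenb\"ock formulas in \cite{homma}, or from the classification of twisted spinor representations in \cite{SW}. Symmetric spaces of dimension less than $8$ are treated one by one, using the list of spin symmetric spaces \cite{CG}, a curvature computation on spheres and the spectrum on $\C P^3$. Further spectra on symmetric spaces were later computed in \cite{HT}. Proofs of the LeBrun-Salamon conjecture have recently been announced \cite{OA,HLW}. They would reduce the first part of the classification to the second, but through a far deeper theorem, and we make no use of them.

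In this article we prove both parts directly. After a short reduction to the operator $D_{TM}$ there are two steps. On a quaternion K\"ahler manifold we apply the classical integral formula of Bochner and Yano \cite{yano} to the four $1$-forms $\psi$, $\psi\circ J_1$, $\psi\circ J_2$, $\psi\circ J_3$ and add the results. Up to explicit terms, the curvature expression which appears is the one in the Lichnerowicz formula for $D_{TM}^2$. This gives a lower bound for $D_{TM}^2$ on the whole bundle (Proposition \ref{estimate}), and the only representation theory needed for it is that of $\mathfrak{sp}(1)$. On a symmetric space Parthasarathy's formula forces the Casimir operator to have the eigenvalue $\tfrac{8-n}{16}$. As no Casimir eigenvalue lies strictly between $0$ and $\tfrac38$, we get $n=8$. Thus we need no estimate or commutator formula for the standard Laplacian, no decomposition of the spin $\tfrac32$ bundle and no computation of spectra. Lists of manifolds enter only in dimension $8$.

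Several ingredients are taken from earlier work. The identities of Section \ref{prelim} go back to \cite{wang}. The idea of eliminating the unknown part of the quaternion K\"ahler curvature by combining Weitzenb\"ock formulas is that of \cite{KSW,SW,homma}; our contribution is an elementary formula which suffices for the present problem. For symmetric spaces of dimension $n\ge8$ the use of the Casimir operator is as in \cite{HS}. The constant $\tfrac38$ can be read off from the known tables of Casimir eigenvalues, and we include a uniform proof.

\section{Preliminaries}\label{prelim}

Let $(M^n,g)$ be a connected Riemannian spin manifold, $\Sa$ its spinor bundle and $D$ the Dirac operator. We write $\la\cdot,\cdot\ra$ for the real part of the pointwise scalar product, $(\cdot,\cdot)$ for its integral and $\{e_i\}$ for a local orthonormal frame. Our conventions are $X\cdot X=-|X|^2$, $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ and $\Ric(X)=\sum_i R_{X,e_i}e_i$. A skew-symmetric endomorphism $A$ of $TM$ acts on spinors by $A_*=\tfrac14\sum_i e_i\cdot Ae_i\,\cdot$ and on $1$-forms by $A_*\alpha=-\alpha\circ A$. The curvature of $\Sa$ is $R^S_{X,Y}=(R_{X,Y})_*$, and we have the standard identities (cf.\ \cite{friedrich})
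\begin{equation}\label{standard}
\sum_i e_i\cdot R^S_{X,e_i}=-\tfrac12\,\Ric(X)\,\cdot
\qquad\mbox{and}\qquad
D^2=\nabla^*\nabla+\tfrac{\scal}{4}\ .
\end{equation}

Sections $\psi$ of $\Sa\otimes TM$ are viewed as spinor-valued $1$-forms. We abbreviate $\psi_j=\psi(e_j)$, $\nabla_i=\nabla_{e_i}$ and $\nabla_i\psi_j=(\nabla_i\psi)(e_j)$, and set
$$
\mu\psi=\sum_j e_j\cdot\psi_j\ ,\qquad
\delta\psi=-\sum_j\nabla_j\psi_j\ ,\qquad
(D_{TM}\psi)_j=\sum_i e_i\cdot\nabla_i\psi_j\ .
$$
The spin $\tfrac32$ bundle is $\Sb=\ker\mu$, with orthogonal projection $(\pr\,\psi)(X)=\psi(X)+\tfrac1n X\cdot\mu\psi$. The {\it Rarita-Schwinger operator} is the formally self-adjoint operator $Q=\pr\circ D_{TM}$ on $\Gamma(\Sb)$. The twistor operator $P=\pr\circ\nabla:\Gamma(\Sa)\to\Gamma(\Sb)$ has the adjoint $P^*=\delta$. A {\it Rarita-Schwinger field} is a section of $\Sb$ with $Q\psi=0$ and $P^*\psi=0$.

The Lichnerowicz formula for twisted Dirac operators (cf.\ \cite[Theorem II.8.17]{LM}) reads
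\begin{equation}\label{lich}
D_{TM}^2=\nabla^*\nabla+\tfrac{\scal}{4}+2\cR\ ,
\qquad
2\cR=\tfrac12\sum_{i,j}e_i\cdot e_j\cdot\otimes\,(R_{e_i,e_j})_*\ .
\end{equation}
By the pair symmetry of the curvature tensor, $(\cR\psi)_i=\sum_kR^S_{e_k,e_i}\psi_k$.

\begin{elem}\label{comm}
On an Einstein spin manifold we have
$$
\mu\circ D_{TM}=2\delta-D\circ\mu
\qquad\mbox{and}\qquad
\delta\circ D_{TM}=D\circ\delta-\tfrac{\scal}{2n}\,\mu\ .
$$
\end{elem}
\begin{proof}
The first equation is the Clifford relation. For the second we exchange the two derivatives and use \eqref{standard}:
\begin{align*}
\delta D_{TM}\psi
&=D\delta\psi-\sum_{i,j}e_i\cdot\big(R^S_{e_j,e_i}\psi_j-\psi(R_{e_j,e_i}e_j)\big)\\
&=D\delta\psi+\tfrac12\sum_j\Ric(e_j)\cdot\psi_j-\sum_ie_i\cdot\psi(\Ric(e_i))\ .\qedhere
\end{align*}
\end{proof}

For $\psi\in\Gamma(\Sb)$ the first equation gives the first of the formulas
\begin{equation}\label{Q}
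(Q\psi)(X)=(D_{TM}\psi)(X)+\tfrac2n\,X\cdot\delta\psi\ ,
\qquad
P^*Q\psi=\tfrac{n-2}{n}\,DP^*\psi\ .
\end{equation}
The second follows by applying $\delta$, which sends the $1$-form $X\mapsto X\cdot\varphi$ to $-D\varphi$.

\section{The kernel of the Rarita-Schwinger operator}

We first pass from $Q$ to $D_{TM}$ and then treat the two classes of manifolds in turn.

\subsection{Einstein manifolds of positive scalar curvature}

\begin{epr}\label{reduction}
Let $(M^n,g)$, $n\ge3$, be a compact Einstein spin manifold with $\scal>0$. Then:
\begin{enumerate}
\item[(i)] Every $\psi\in\Ker Q$ satisfies $P^*\psi=0$ and $D_{TM}\psi=0$.
\item[(ii)] Every parallel section of $\Sa\otimes TM$ belongs to $\Ker Q$.
\item[(iii)] $Q^2\ge(\tfrac{n-2}{n})^2\,\tfrac{\scal}{4}$ holds on $\im P$.
\end{enumerate}
\end{epr}
\begin{proof}
If $Q\psi=0$, then $P^*\psi$ is a harmonic spinor by \eqref{Q}. It vanishes by \eqref{standard}, and \eqref{Q} gives $D_{TM}\psi=0$. If $\psi$ is parallel, then $D_{TM}\psi=0$ and $\delta\psi=0$. Hence $\mu\psi=0$ by the second equation of Lemma \ref{comm}, which proves (ii). Finally, the adjoint of the second formula in \eqref{Q} is $QP=\tfrac{n-2}{n}PD$. So $P$ maps $D$-eigenspinors for the eigenvalue $\lambda$ to $Q$-eigensections for the eigenvalue $\tfrac{n-2}{n}\lambda$. Since $\lambda^2\ge\tfrac{\scal}{4}$, expansion in eigenspinors gives (iii).
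\end{proof}

\subsection{The Rarita-Schwinger operator on quaternion K\"ahler manifolds}

Let $(M^{4m},g)$, $m\ge2$, have holonomy in $\Sp(1)\cdot\Sp(m)$. Then $\End\,TM$ has a parallel subbundle which is locally spanned by orthogonal almost complex structures $J_1,J_2,J_3$ with $J_1J_2=J_3=-J_2J_1$. We put $J_0=\id$. Sums over $a$ run from $0$ to $3$ and sums over $b$ from $1$ to $3$. The tensor $\sum_aJ_a\otimes J_a$ is globally defined and parallel. Of the curvature we only need the following classical facts (cf.\ \cite[Theorem 3.1]{salamon}, \cite[Chapter 14]{besse}). The metric is Einstein, and with the constant $\nu=\tfrac{\scal}{4m(m+2)}$ we have
\begin{equation}\label{curv}
\Ric=(m+2)\,\nu\ ,\qquad
R_{X,Y}=R^0_{X,Y}-\tfrac{\nu}{2}\sum_b\la J_bX,Y\ra\,J_b\ ,
\end{equation}
where $R^0_{X,Y}$ commutes with $J_1,J_2,J_3$.

\begin{ath}\label{quat}
Let $(M^{4m},g)$, $m\ge2$, be a complete quaternion K\"ahler spin manifold with $\scal>0$. Then $Q^2$ is positive on $\im P$, and $Q$ has a non-trivial kernel on $\Ker P^*$ if and only if $m=2$. For $m=2$ this kernel has dimension $2$ on $\Gr_2(\C^4)$ and dimension $1$ on $\H P^2$ and on $\G_2/\SO(4)$.
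\end{ath}

The theorem rests on the following estimate.

\begin{epr}\label{estimate}
On a compact quaternion K\"ahler spin manifold $(M^{4m},g)$ with $m\ge2$ and $\scal>0$ every spinor-valued $1$-form $\psi$ satisfies
$$
\|D_{TM}\psi\|^2\;\ge\;(m^2-m-3)\,\nu\,\|\psi\|^2\ .
$$
\end{epr}
\begin{proof}
Consider the globally defined vector field $V$ with
$$
\la V,X\ra=\sum_{a,i}\Big(\la\psi(J_ae_i),(\nabla_i\psi)(J_aX)\ra-\la\psi(J_aX),(\nabla_i\psi)(J_ae_i)\ra\Big)\ .
$$
Since $\sum_aJ_a\otimes J_a$ is parallel, only $\psi$ has to be differentiated in computing the divergence. We find $\mathrm{div}\,V=B+C-\sum_a|\sum_i(\nabla_i\psi)(J_ae_i)|^2$, where
\begin{align*}
B&=\sum_{a,i,k}\la(\nabla_k\psi)(J_ae_i),(\nabla_i\psi)(J_ae_k)\ra\ ,\\
C&=\sum_{a,i,k}\la\psi(J_ae_i),\,R^S_{e_k,e_i}\psi(J_ae_k)-\psi(R_{e_k,e_i}J_ae_k)\ra\ .
\end{align*}
Hence $\int_M(B+C)\ge0$. We estimate the two terms pointwise.

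\smallskip
{\it The gradient term.} Put $t(X,Y)=(\nabla_X\psi)(Y)$ and $t'(X,Y)=t(Y,X)$. Let $A$ be the symmetric operator on spinor-valued $2$-tensors given by $(As)(X,Y)=\sum_bs(J_bX,J_bY)$. Replacing the frame $\{e_i\}$ by $\{-J_be_i\}$ in the summand $a=b$ shows $B=\la t,(1-A)t'\ra$. The quaternion relations give $A^2=3+2A$, that is, $(1-A)^2=4$. Thus $|(1-A)t'|=2|t|$ and
\begin{equation}\label{B}
B\le2\,|\nabla\psi|^2\ .
\end{equation}

{\it The curvature term.} The tensor $R^0$ inherits the pair symmetry of $R$, so that $R^0_{J_aX,J_aY}=R^0_{X,Y}$. Moreover $\sum_a\la J_bJ_aX,J_aY\ra=0$, because $J_b$ commutes with two of the $J_a$ and anticommutes with the other two. Therefore
$$
\sum_aR_{J_aX,J_aY}=4R^0_{X,Y}=4R_{X,Y}+2\nu\sum_b\la J_bX,Y\ra J_b\ .
$$
After a change of frame, the part of $C$ containing $R^S$ becomes
$$
\sum_{a,i,k}\la\psi_i,R^S_{J_ae_k,J_ae_i}\psi_k\ra
=4\la\cR\psi,\psi\ra+2\nu\la L\psi,\psi\ra\ ,
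\qquad L=\sum_b(J_b)_*\otimes(J_b)_*\ .
$$
For the other part we have $\sum_kR_{e_k,X}e_k=-(m+2)\nu X$. For $a\neq0$, equation \eqref{curv} gives $\sum_k[R_{e_k,X},J_a]e_k=\tfrac\nu2\sum_b[J_b,J_a]J_bX=2\nu J_aX$, and hence $\sum_kR_{e_k,X}J_ae_k=-m\nu J_aX$. So this part equals $(m+2+3m)\,\nu|\psi|^2$.

It remains to bound $L$. The $J_b$ span a copy of $\mathfrak{sp}(1)$. On its irreducible representation $\Sym^r\C^2$ the largest eigenvalue of $i(J_1)_*$ is $r$, and $-\sum_b(J_b)_*^2=r(r+2)$. On complex $1$-forms only $r=1$ occurs. On spinors $r\le m$, since $(J_1)_*=\tfrac14\sum_ie_i\cdot J_1e_i\,\cdot$ has norm at most $m$. On the summand $\Sym^{r'}\C^2$ of $\Sym^r\C^2\otimes\C^2$, where $r'=r\pm1$, we have $2L=r(r+2)+3-r'(r'+2)$. Thus $L$ is $-r$ or $r+2$, and $L\le m+2$. Altogether
\begin{equation}\label{C}
C\le4\la\cR\psi,\psi\ra+6(m+1)\,\nu\,|\psi|^2\ .
\end{equation}

From $\int_M(B+C)\ge0$, \eqref{B} and \eqref{C} we obtain
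$$
\|\nabla\psi\|^2+2(\cR\psi,\psi)\;\ge\;-3(m+1)\,\nu\,\|\psi\|^2\ .
$$
Inserting this and $\tfrac{\scal}{4}=m(m+2)\nu$ into \eqref{lich} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quat}]
By Myers' theorem $M$ is compact, so Proposition \ref{reduction} applies. It gives the positivity on $\im P$ and the inclusion $\Ker Q\subset\Ker P^*\cap\Ker D_{TM}$. For $m\ge3$ we have $m^2-m-3>0$, and $\Ker Q=0$ by Proposition \ref{estimate}. For $m=2$ the theorem of Poon and Salamon \cite{PS}, which is also used in \cite{HS}, says that $M$ is homothetic to $\Gr_2(\C^4)$, $\H P^2$ or $\G_2/\SO(4)$. The kernel on these symmetric spaces is computed, independently of the above, in Theorem \ref{sym}.
\end{proof}

\subsection{The Rarita-Schwinger operator on symmetric spaces}

Let $M^n=G/K$ be a simply connected irreducible symmetric space of compact type which is spin. We take $G$ compact, semisimple and simply connected, so that $K$ is connected, and write $\fg=\fk\oplus\fp$ for the Cartan decomposition. After scaling, the metric is induced by minus the Killing form. Then $\Ric=\tfrac12$ and $\scal=\tfrac n2$.

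The isotropy representation lifts to $\Spin(\fp)$ (cf.\ \cite[Section 3.5]{friedrich}). If $\Sigma$ is the spin representation, the sections of $\Sa\otimes TM$ are the $K$-equivariant maps from $G$ to $W=\Sigma\otimes\fp^*$. The covariant derivative is differentiation along the left-invariant vector fields in $\fp$, and $R_{X,Y}=-[X,Y]_*$. In particular, $G$-invariant sections are the constant maps with values in $W^K$, and they are parallel. Let $\Cas$ be the non-negative Casimir operator of $G$ for our scalar product. We recall Parthasarathy's formula \cite{parth} together with its proof.

\begin{elem}\label{parth}
On sections of $\Sa\otimes TM$ we have $D_{TM}^2=\Cas+\tfrac{n-8}{16}$.
\end{elem}
\begin{proof}
Let $\{Z_\alpha\}$ be an orthonormal basis of $\fk$ and put $c_U=-\sum_\alpha(Z_\alpha)_*^2$ for a $K$-module $U$. Then $\Cas=\nabla^*\nabla+c_W$. From $\la[e_i,e_j],Z_\alpha\ra=\la[Z_\alpha,e_i],e_j\ra$ we get
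$$
2\cR=-2\sum_\alpha(Z_\alpha)_*\otimes(Z_\alpha)_*=c_W-c_\Sigma-c_\fp\ .
$$
The same identity gives $c_\fp=\Ric=\tfrac12$ and $2c_\Sigma=\tfrac12\sum_{i,j}e_i\cdot e_j\cdot R^S_{e_i,e_j}=\tfrac{\scal}{4}$. Hence \eqref{lich} becomes $D_{TM}^2=\Cas+\tfrac{\scal}{8}-\tfrac12$.
\end{proof}

\begin{elem}\label{gap}
On every non-trivial irreducible representation $U$ of $G$ we have $\Cas\ge\tfrac38$.
\end{elem}
\begin{proof}
The Casimir operator is the sum of those of the simple ideals, so we may assume that $\fg$ is simple. Let $\lambda$ be the highest weight of $U$, $\theta$ the highest root and $\rho$ the half-sum of the positive roots. Then $\Cas$ acts by $c(\lambda)=|\lambda|^2+2\la\lambda,\rho\ra$, and $c(\theta)=1$ in the Killing normalization. As $2\la\theta,\rho\ra=\sum_{\alpha>0}\la\theta,\alpha\ra\ge|\theta|^2$, it follows that $|\theta|^2\le\tfrac12$.

Every weight $\lambda'$ of $U$ satisfies $|\lambda'|\le|\lambda|$ and, since $-\rho$ is Weyl conjugate to $\rho$, also $|\la\lambda',\rho\ra|\le\la\lambda,\rho\ra$. Now $\fg^\C$ embeds into $\End\,U$, so $\theta$ is a difference of two weights of $U$. Thus $|\theta|\le2|\lambda|$ and $\la\theta,\rho\ra\le2\la\lambda,\rho\ra$, and
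$$
c(\lambda)\;\ge\;\tfrac14|\theta|^2+\la\theta,\rho\ra\;=\;\tfrac12-\tfrac14|\theta|^2\;\ge\;\tfrac38\ .\qedhere
$$
\end{proof}

\begin{ath}\label{sym}
Let $(M^n,g)$, $n\ge3$, be a simply connected irreducible symmetric space of compact type which is spin. Then $\Ker Q\neq0$ if and only if $M$ is one of the $8$-dimensional spaces
$$
\Gr_2(\C^4)\ ,\qquad\H P^2\ ,\qquad\G_2/\SO(4)\ ,\qquad\SU(3)\ .
$$
The dimension of $\Ker Q$ is $2,1,1,2$, respectively, and all its elements are parallel Rarita-Schwinger fields.
\end{ath}
\begin{proof}
By Proposition \ref{reduction} we have $\Ker Q\subset\Ker D_{TM}$. On this finite-dimensional $G$-module $\Cas$ acts as $\tfrac{8-n}{16}$, by Lemma \ref{parth}. Since $\tfrac{8-n}{16}\le\tfrac{5}{16}<\tfrac38$, Lemma \ref{gap} shows that $G$ acts trivially on it. So it vanishes unless $n=8$, and for $n=8$ it consists of invariant, hence parallel, sections. Together with Proposition \ref{reduction} (ii) this gives
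$$
\Ker Q\;\cong\;W^K\;=\;\Hom_K(\fp^\C,\Sigma)\qquad\mbox{for } n=8\ .
$$

In Cartan's classification (cf.\ \cite[Chapter X]{helgason}) the spaces of dimension $8$ are $S^8$, $\C P^4$ and the four spaces of the theorem. The space $\C P^4$ is not spin. For $S^8$ the representations $\fp^\C$, $\Sigma^+$, $\Sigma^-$ of $K=\Spin(8)$ are irreducible and pairwise inequivalent, so the kernel is zero.

The first three spaces of the theorem are quaternion K\"ahler. Under $\Sp(1)\cdot\Sp(2)$, with standard representations $H$ and $E$ of the two factors, we have $\fp^\C=H\otimes E$ and
$$
\Sigma=\Sym^2H\oplus(H\otimes E)\oplus\Lambda^2_0E
$$
(cf.\ \cite{KSW,SW}). The outer summands are complexifications of real representations of dimensions $3$ and $5$. They receive no non-zero $K$-map from the irreducible real $8$-dimensional module $\fp$. Thus $\Ker Q\cong\End_K(\fp^\C)$. This has dimension $1$ for $\H P^2$ and $\G_2/\SO(4)$, where $\fp^\C$ is irreducible. It has dimension $2$ for the Hermitian symmetric space $\Gr_2(\C^4)$, where $\fp^\C$ is the sum of the inequivalent irreducible modules $\fp^{1,0}$ and $\fp^{0,1}$.

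For $M=\SU(3)$ the module $\fp$ is the adjoint representation of $K=\SU(3)$. If $\alpha,\beta$ are the simple roots, the weights of $\Sigma$ are $\tfrac12(\pm0\pm\alpha\pm\beta\pm(\alpha+\beta))$. The highest of them is $\alpha+\beta$, and it occurs twice. So the $16$-dimensional module $\Sigma$ is $\fp^\C\oplus\fp^\C$, and $\dim\Ker Q=2$.
\end{proof}

\begin{ere}
The list in \cite[Theorem 4.5]{HS} also names the quadric $Q_4=\SO(6)/\SO(2)\times\SO(4)$. This is the space $\Gr_2(\C^4)$, because $\Spin(6)\cong\SU(4)$. The assumptions $\pi_1(M)=1$ and $n\ge3$ are implicit in \cite{HS}, and the remaining cases are as follows.

If $M$ is not simply connected, we pull back to the compact universal cover. Hence, for $n\ge3$, a non-trivial kernel can occur only if $M$ is covered by one of the four spaces, and its elements are again parallel.

For $M=S^2$ and $G=\SU(2)$, normalize the weights of $K$ so that those of $\fp^\C$ are $\pm1$. The fibre of $\Sb$ has the weights $\pm\tfrac32$, and its tensor product with $\fp^\C$ has the weights $\pm\tfrac12,\pm\tfrac52$. So $Q$ vanishes identically, and $S^2$ must be excluded from any statement about $\Ker Q$. Still, $S^2$ has no non-zero Rarita-Schwinger field. By \eqref{Q} and Lemma \ref{parth} such a field would satisfy $\Cas\,\psi=\tfrac38\psi$. This is the eigenvalue of the representation $\C^2$ only, and the weights $\pm\tfrac12$ of $\C^2$ do not occur in the fibre of $\Sb$.
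\end{ere}

\end{document}
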